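\documentclass{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Vis}{\mathord{\it Vis}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\eps}{\varepsilon}
\newcommand{\etal}{\emph{et~al.}}

\title{Nearly Optimal Competitive Routing on the Visibility Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study local routing on the visibility graph of $n$ points with respect to non-crossing line segment constraints. Bose, Korman, van Renssen and Verdonschot gave a deterministic 1-local algorithm that arrives in $O(n)$ steps but has no guarantee on the length of its path. They showed that no such algorithm is $o(\sqrt n)$-competitive, whatever its memory, and asked whether this bound can be attained. We attain it up to a polylogarithmic factor, with a deterministic 1-local algorithm that is $O(\sqrt n\log^3 n)$-competitive and uses $O(n)$ memory. The same ratio holds on arbitrary triangulations, where the best previous ratio was $O(n)$. We also give an $O(1)$-memory algorithm for the visibility graph that takes $O(n)$ steps and is $O(n)$-competitive at the same time.
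\end{abstract}

\section{Introduction}
A routing algorithm moves a message from a source $s$ to a destination $t$ in a network. If no vertex stores the whole network, each forwarding decision must be based on the current vertex, its neighbours, the destination, and whatever the message carries. Such an algorithm is called \emph{1-local}. When the vertices are points in the plane and the edges are line segments, we judge a route by its Euclidean length. An algorithm is \emph{$c$-competitive} if its route is never more than $c$ times as long as a shortest path in the network.

Constant competitive ratios are possible on well-shaped networks such as Delaunay triangulations~\cite{BM04}. Obstacles change this. Let $P$ be a set of $n$ points and let $S$ be a set of non-crossing segments with endpoints in $P$, called \emph{constraints}. The \emph{visibility graph} $\Vis(P,S)$ joins two points of $P$ whenever the segment between them does not properly cross a constraint. Here a long edge may lead to a wall that could not be seen in advance, and the algorithm has to decide how much to spend on one direction before it tries another. In this paper we determine the best possible deterministic competitive ratio up to a polylogarithmic factor.

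\subsection{Results and previous work}
Bose, Fagerberg, van Renssen and Verdonschot~\cite{BFRV} gave competitive local algorithms for pairs of vertices that see each other. For arbitrary pairs, Bose, Korman, van Renssen and Verdonschot~\cite{Vis} gave a deterministic 1-local $O(1)$-memory algorithm on $\Vis(P,S)$ that takes $O(n)$ steps, with no bound on its competitive ratio. They proved that no deterministic 1-local algorithm is $o(\sqrt n)$-competitive, regardless of its memory, and asked for an $O(\sqrt n)$-competitive one. For arbitrary triangulations, an $\Omega(\sqrt n)$ lower bound goes back to Bose~\etal~\cite{Convex}, and an $O(n)$-competitive algorithm is given in~\cite{Tri}. To our knowledge, no sublinear ratio was known in either setting, with any amount of memory. Schemes with precomputed routing tables, such as~\cite{GI}, belong to a different model.

We give a deterministic 1-local $O(\sqrt n\log^3n)$-competitive algorithm, first for triangulations (Theorem~\ref{thm:tri}) and then for visibility graphs (Theorem~\ref{thm:vis}). The optimal deterministic ratio is therefore $n^{1/2+o(1)}$ in both settings. The message carries a map of what it has seen, which the lower bounds allow. We do not remove the factor $\log^3 n$, and we do not obtain this ratio with constant memory. With $O(1)$ memory, we keep the $O(n)$ steps of~\cite{Vis} and add an $O(n)$ competitive ratio (Theorem~\ref{thm:const}). Unlike the algorithms of~\cite{Vis}, ours stay on a plane subgraph of $\Vis(P,S)$.

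The closest earlier techniques come from robot navigation, where ratios are measured in terms of the distance to the target. Papadimitriou and Yannakakis~\cite{PY} proved a square-root lower bound among axis-parallel rectangles, and Blum, Raghavan and Schieber~\cite{BRS} matched it. We use their idea of sweeping back and forth, going around small obstacles and treating large ones as evidence that every path is long. Arbitrary directions are the main difficulty. For reaching a line among convex obstacles, for example, Berman and Karpinski~\cite{BeK} obtained the exponent $3/4$ with randomization. Our way of handling arbitrary directions is the \emph{lift} of Section~\ref{sec:ray}.

We borrow three further ideas. Our cutting phase encloses the target between monotone paths in nearby directions, in the spirit of Arkin, Connelly and Mitchell~\cite{ACM}. It measures progress as in the method of inscribed ellipsoids~\cite{TKE}. Our last phase alternates short explorations with binary searches, like the bifurcation technique~\cite{AFKKS,HP}.

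\section{Preliminaries}\label{sec:prelim}
As in~\cite{Tri}, we assume that no three points of $P$ are collinear and no four are cocircular. We use the routing model of~\cite{Vis}. At a vertex $u$, the algorithm knows $u$, $t$, the neighbours of $u$, the constraints incident to $u$, and the memory stored in the message. A word of memory holds a point of $P$ or an $O(\log n)$-bit integer. Local computation is not restricted, and $n$ need not be known.

A \emph{triangulation} of $P$ is a plane graph on $P$ whose bounded faces are triangles that cover the convex hull. The \emph{constrained Delaunay triangulation}~\cite{LL,Chew} is the unique triangulation containing $S$ in which no triangle has, inside its circumcircle, a point of $P$ that is visible from the interior of the triangle. It is a subgraph of $\Vis(P,S)$.

\begin{lemma}[Bose and Keil~\cite{BK}]\label{lem:spanner}
The distance between two vertices in the constrained Delaunay triangulation is at most $2.42$ times their distance in $\Vis(P,S)$.
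\end{lemma}

Given a triangulation, we add at each convex hull vertex a half-line that bisects the outer angle, and we treat it as an edge. The plane is now divided by $O(n)$ edges into $O(n)$ closed convex \emph{cells}. The union of the edges is the \emph{skeleton}. All angles are less than $\pi$. Hence, for every vector $u\ne0$, every point of the skeleton can be left along an edge in a direction whose inner product with $u$ is non-negative. At a vertex it can be made positive. These properties are preserved by affine maps.

We describe our algorithm as a \emph{robot} that moves continuously on the skeleton, remembers everything, and learns the edges at a vertex when it gets there. A message can imitate the robot with $O(n)$ words. It stores the visited vertices and their neighbours, recomputes the run up to the moment when the robot enters a new vertex, and takes a shortest path through visited vertices to that vertex. This route is no longer than that of the robot.

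An \emph{escape walk} from a point $c$ repeatedly picks a direction along an edge whose inner product with the vector from $c$ to the robot is non-negative, and follows the edge to its end.

\begin{lemma}\label{lem:escape}
An escape walk that is stopped within distance $R$ of $c$ has length at most $R\sqrt{n+1}$.
\end{lemma}
\begin{proof}
A move of length $\ell$ increases the squared distance to $c$ by at least $\ell^2$. So no vertex is repeated, there are at most $n+1$ moves, and their squared lengths sum to at most $R^2$. The claim follows from the Cauchy--Schwarz inequality.
\end{proof}

\section{Routing on Triangulations}
Let $d$ be the distance from $s$ to $t$ in the triangulation. Our algorithm consists of \emph{trials}. A trial has a guess $L\ge|st|$ for $d$ and an integer guess $k\ge10^8$ for $\sqrt n$. It starts at $s$ and either reaches $t$ or \emph{fails}. We show that it fails only if $d>L$, and that it has length $O(kL\log^3k)$ if $n\le k^2$.

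Until Section~\ref{sec:global} we consider one trial and scale the plane so that $L=k$. We assume $n\le k^2$ in the bounds on length, but not in the proofs of correctness. The robot stops whenever it reaches $t$. We make no attempt to optimize constants.

Let $\Omega$ be the closed disk of radius $k$ around $t$. The trial maintains a compact convex set $K$ and a connected set $F\subseteq K$. The set $F$ consists of finitely many visited segments and points of the skeleton, and $|F|$ denotes its total length. Initially $K=\Omega$ and $F=\{s\}$. We maintain the following.

\begin{quote}
\textbf{Invariant.} Every curve in $\Omega$ from $t$ to $s$ has an initial part that lies in $K$ and ends on $F$.
\end{quote}

The trial proceeds in \emph{stages}, each of which starts with the robot on $F$. Let $E$ be the ellipse of largest area in $K$, with centre $o$ and semi-axes $\lambda\ge\lambda'$. By John's theorem~\cite{John}, $K$ lies in the copy of $E$ enlarged by a factor of $2$ about $o$. We will see in Section~\ref{sec:cut} that $\lambda=O(k)$. If $\lambda'<10^7$, the trial ends with the \emph{strip phase}. Otherwise it performs a \emph{sweeping phase}, which brings the robot near $o$ or between $o$ and $t$, followed by a \emph{cutting phase}, which uses this position to shrink $K$.

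For sweeping and cutting, we stretch the plane along the minor axis of $E$, so that $E$ becomes a disk of radius $\lambda$. In these two phases, distances and angles refer to the stretched plane unless we call them \emph{true}. The cost of a phase and the length of a visited set, such as $|F|$, are always true lengths. Stretching never shortens a curve, and it turns true length $1$ into length at most $10^{-7}\lambda$. By symbolic perturbation, we assume that $o$ lies on no line containing an edge.

Let $D$ be the disk of radius $\lambda/100$ around $o$, and let $Z$ be the union of $D$ and the segment $ot$. The sweeping phase ends as soon as the robot touches $Z$. If $F$ meets $Z$, the robot simply walks there, so we assume that it does not.

\subsection{Climbing and Lifting}\label{sec:ray}
Draw $\lceil8\pi\lambda\rceil$ equally spaced \emph{rays} from $o$, one of them through $t$, and one more ray through a point of $F$. The closed wedge between consecutive rays is a \emph{slab}, and its angle is at most $1/(4\lambda)$. The \emph{height} of a point is $2\lambda$ minus its distance to $o$. Thus ``above'' means closer to $o$, and points of $K$ have non-negative height.

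Suppose that the robot is at a point $p\in K\setminus Z$ on a ray $\ell$ and wants to get higher on $\ell$. We use Cartesian coordinates with origin $p$ and with the $y$-axis pointing to $o$. Let $\tau$ be the cell that $\ell$ enters just above $p$. The boundary of $\tau$ leaves $p$ in two \emph{chains}, one on each side of the line $x=0$. The robot \emph{tests} $p$ by following each chain for true length $2000$, or until the chain returns to that line, and coming back. There are three outcomes.
\begin{enumerate}
\item If a chain returns to the line, the robot \emph{climbs} along it to the top of $\tau\cap\ell$. (The return point is within distance $\lambda/100$ of $p$, so it lies on $\ell$ and $o\notin\tau$.)
\item Otherwise, if the robot has seen a point on a chain with $|x|\le1$ and $y=300$, it goes there and performs a \emph{lift}, described below.
\item Otherwise, the robot is \emph{stuck} at $p$.
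\end{enumerate}
Being stuck is useful, because $\tau$ then blocks every other path as well.

\begin{lemma}\label{lem:stuck}
Let the robot be stuck at $p\in\ell$ and let $\ell'$ be an adjacent ray. One of the chains runs through the slab between $\ell$ and $\ell'$ to a point $q\in\ell'$, the \emph{landing point}. This part of the chain has length $O(1)$, and $q$ is at most $301$ lower than $p$. Moreover, let $\gamma$ be a path in the skeleton that contains a point of $\ell$ at or below $p$.
\begin{enumerate}
\item[(a)] If $\gamma$ lies in the slab, it meets $\ell$ only at or below $p$, and $\ell'$ only at or below $q$.
\item[(b)] If $\gamma$ has true length at most $1$, it meets $\ell$ only at or below $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the box $|x|\le1$, $|y|\le300$. Each of its halves has perimeter $1202$, so a convex chain cannot stay in it for true length $2000$. As the robot is stuck, each chain first leaves its half through the bottom or through the side $|x|=1$.

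Suppose that one chain leaves through the bottom. The other also leaves through the bottom, or at $|x|=1$ with $y<300$. In both cases the segment between the two exit points crosses the line $x=0$ below $p$. This is impossible, since the segment lies in $\tau$ and $p$ is the lowest point of $\tau$ on that line. So both chains leave through the sides.

The adjacent rays cross the box from bottom to top with $|x|\le(2\lambda+300)\tan(1/(4\lambda))<1$, so the chains cross them inside the box. This gives $q$. The chain from $p$ to $q$ is the lower boundary of $\tau$ in the slab, so $q$ is the lowest point of $\tau$ on $\ell'$.

For (a), the interior of $\tau$ contains a segment from $\ell$ to $\ell'$. The path $\gamma$ starts below this segment and cannot enter the interior of $\tau$.

For (b), suppose that a subpath of $\gamma$ joins a point at or below $p$ to a point of $\ell$ above $p$. Close it with a segment of $\ell$. The closed curve passes through the interior of $\tau$ exactly once, splitting it into two halves whose winding numbers differ by one. A half with non-zero winding number lies in the convex hull of $\gamma$, so its true perimeter is at most $2$. Then its chain returns to $\ell$ within true length $2$, and the robot would have climbed.
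\end{proof}

We now describe the lift. By reflection, assume that it starts at $0<x\le1$, $y=300$. Its purpose is to return to $\ell$ above $p$. It may be carried far from $\ell$ on the way, and we want the height gained to pay for this. Let $\eps=1/\lceil\log_2\lambda\rceil$ and
\[
f_j(x,y)=y-(202-j\eps)\,x+\eps2^{-j}x^2 .
\]
The lift starts at \emph{level} $j=0$. In each \emph{move}, the robot picks an edge direction in which $f_j$ has non-negative derivative, and follows it until it reaches a vertex, $x=2^j$, or $x=0$. When $x=2^j$, the level increases by one. When $x=0$, the lift is \emph{complete}. The \emph{value} of the lift is $f_j$ at the current level and position, and its \emph{gain} $G$ is its final value. A complete lift ends on $\ell$ at distance $G$ above $p$. Only the last lift of the phase can be incomplete, by touching $Z$.

\begin{lemma}\label{lem:lift}
A lift stays in $K$, visits no vertex twice, and has non-decreasing value. Its gain satisfies $98\le G\le2\lambda$, and each of its levels satisfies $2^j\le4G/\eps$. If $\Delta x$ denotes the change of $x$ in a move, then $\sum(\Delta x)^2\le4G^2/\eps^2$. The length of a move is $O(|\Delta x|)$ plus the increase in value.
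\end{lemma}
\begin{proof}
The initial value is at least $98$. Every move strictly increases the value, by at least $\eps2^{-j}(\Delta x)^2$. The difference $f_{j+1}-f_j=\eps x(1-x/2^{j+1})$ takes its maximum $\eps2^{j-1}$ at $x=2^j$, where the level changes. So the value is always at least the value of the current function at every earlier position, and no vertex is repeated. Also, $G\ge\eps2^{j-2}$ for every level $j$ that is used. This gives the bounds on $2^j$ and on $\sum(\Delta x)^2$.

As long as $j\eps\le1$, a non-negative value implies $y\ge200x$. The points with $200|x|\le y\le|po|$ form a triangle with apex $p$ whose base lies in $D$. This triangle lies in $K$, and the robot cannot leave it without touching $Z$. In particular $x\le\lambda/100$, so $j\eps\le1$ holds throughout, and $G\le y\le2\lambda$. Finally, by the definition of $f_j$, a move changes $y$ by at most the increase in value plus $204|\Delta x|$.
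\end{proof}

\subsection{Sweeping Phase}
Number the rays counterclockwise and periodically as $\ell_a$, $a\in\mathbb Z$, with period $N=O(\lambda)$. The phase maintains an interval $I$ of at most $N+1$ indices. Each $a\in I$ has a \emph{record}, which is a visited point of $\ell_a\cap K$. We call $I$ \emph{full} if it has $N+1$ elements. Its two ends then denote the same ray, the \emph{seam}.

Since $F$ is connected and misses $o$, the rays that meet $F$ are consecutive. Initially $I$ consists of their indices, and we take it to be full if all rays meet $F$. Each record is initially the highest point of $F$ on its ray.

The robot makes \emph{passes} through $I$, alternately in increasing and decreasing order. A pass works as follows.
\begin{enumerate}
\item It starts at the record of its first index or, if $I$ is full, at the higher of the two records on the seam.
\item At each index, the robot climbs and lifts until it is stuck. This point becomes the record.
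\item If the next index is in $I$, the robot walks to the landing point on that ray. If the record there is higher, it travels to the record. It continues with step~2.
\item If the next index is not in $I$, but $I$ is not full and the landing point lies in $K$, the index is added to $I$. The robot walks to the landing point and continues with step~2. In the remaining case the pass ends.
\end{enumerate}
Records never go down. If the robot has not touched $Z$ after $10k$ passes, the trial fails.

\begin{lemma}\label{lem:progress}
If $d\le k$, the sweeping phase does not fail.
\end{lemma}
\begin{proof}
Suppose that the robot does not touch $Z$. A point on a ray is \emph{covered} if a record on that ray is at least as high. A path of the skeleton inside $K$ is \emph{short} if it lies in one slab or has true length at most $1$. We claim that if a short path $\gamma$ contains a covered point, then four passes later all of its points on rays are covered.

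In the next pass, the robot gets stuck at or above the covered point. Note that $\gamma$ avoids $o$ and spans an angle less than $\pi$. For a path in a slab this follows from Lemma~\ref{lem:stuck}(a), and otherwise it holds because covered points lie outside $D$.

Whenever the robot is stuck on a ray at or above a point of $\gamma$, all points of $\gamma$ on that ray are covered, by Lemma~\ref{lem:stuck}. If $\gamma$ also meets the next ray, it has a subpath that crosses the slab in between. By Lemma~\ref{lem:stuck}(a), $\gamma$ then has a point at or below the landing point. In particular the landing point lies in $K$, so the pass continues unless it has reached the seam. By induction, two passes cover all points of $\gamma$ on rays, except those beyond the seam. If there are such points, $\gamma$ now has a covered point on the seam. One of the next two passes starts at or above this point in the required direction and covers the rest. This proves the claim.

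A shortest path from $s$ to $t$ lies in $\Omega$. By the invariant, it has a final part $\sigma$ that starts on $F$ and lies in $K$. Extend $\sigma$ backwards inside $F$ until it first meets a ray. The new starting point is covered from the outset. We cut the extended path into short paths at points on rays. The first ends at the first point of $\sigma$ on a ray. After that we alternately advance to the last point on a ray within true distance $1$ along $\sigma$, and to the next point on a ray. Each such pair advances by more than $1$ or reaches $t$, so there are at most $2k+3$ short paths. After $4(2k+3)\le10k$ passes, $t$ is covered. Then a record lies on the segment $ot$, a contradiction.
\end{proof}

To bound the cost of the phase, we first consider the lifts.

\begin{lemma}\label{lem:lifts}
In one sweeping phase there are $O(k^2)$ lifts. Their total length is $O(k^2\log^2k)$, and the set of points that they visit has length $O(k^2\log k)$.
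\end{lemma}
\begin{proof}
We use the following property.
\begin{quote}
$(*)$ If a lift at index $a$ ends at height $h$, then every later lift at an index $b$ starts from a point $p$ of height at least $h-301|a-b|$.
\end{quote}
Indeed, the current index changes by one at a time. When it first equals $b$ after the lift, the robot has come directly from $a$, losing at most $301$ per slab. Afterwards it never works at $b$ below the record of $b$.

We first bound the gains. For real $b$, let $\phi(b)$ be the maximum of $0$ and the values $h-301|a-b|$ over the lifts completed so far. This function is $301$-Lipschitz. By $(*)$, a complete lift of gain $G$ at index $b$ raises $\phi(b)$ by at least $G$, so it raises $\int\phi$ by at least $G^2/602$. Since $\int\phi=O(\lambda^2)$, and an incomplete lift has $G\le2\lambda$, we obtain
\begin{equation}\label{eq:gain}
\textstyle\sum G^2=O(\lambda^2).
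\end{equation}
As $G\ge1$, this also bounds the number of lifts and $\sum G$.

Next we show that each vertex $v$ is visited by $O(\eps^{-2})$ lifts. Fix a power of two $g$, and consider the complete lifts with $g\le G<2g$ that visit $v$. Their levels are at most $J=\lceil\log_2(8g/\eps)\rceil$. Suppose that one of them visits $v$ at level $j$, and let $(x,y)$ be the coordinates of $v$ in that lift. We have $0\le f_j(x,y)<2g$ and
\[
(J-j)\eps x+\eps2^{-j}x^2\le(J-j+1)\eps2^j\le\eps2^J=O(g).
\]
Hence
\begin{equation}\label{eq:band}
x=O(g/\eps)\qquad\text{and}\qquad y=(202-J\eps)\,x+O(g),
\end{equation}
where $J\eps=O(1)$.

The vertex $v$ lies outside $D$, and the ray of the lift makes an acute angle with $ov$. So the bound on $x$ leaves $O(g/\eps)$ possible indices, forming $O(1)$ intervals. Split them into $O(1/\eps)$ groups, such that indices in a group differ by at most $g/602$. Within a group, the distance from $v$ to the ray and the height of the projection of $v$ on the ray vary by $O(g)$. By~\eqref{eq:band}, the starting heights of the lifts in the group therefore vary by $O(g)$. By $(*)$, each of these lifts starts at least $g/2$ higher than the previous one. So a group has $O(1)$ lifts. There are $O(1/\eps)$ values of $g$, which proves the bound on visits.

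At each level $j$ of a lift, at most two moves do not traverse a whole edge, and they have $|\Delta x|\le2^j$. By Lemma~\ref{lem:lift}, these moves and all increases in value contribute $O(\sum G/\eps)=O(\lambda^2/\eps)$ to the total length. By the same lemma and~\eqref{eq:gain}, the sum of $(\Delta x)^2$ over all moves of all lifts is $O(\lambda^2/\eps^2)$. So by the Cauchy--Schwarz inequality, any $m$ moves contribute a further $O(\lambda\sqrt m/\eps)$.

There are $O(n/\eps^2)$ moves along whole edges, which gives total length $O(k^2\log^2k)$. For the visited set we count only the first traversal of each edge. Then $m=O(n)$, which gives $O(k^2\log k)$.
\end{proof}

\begin{lemma}\label{lem:sweep}
The sweeping phase has length $O(|F|+k^2\log^2k)$. The points that it visits outside $F$ form a set of length $O(k^2\log k)$, and they are within true distance $2000$ of $K$.
\end{lemma}
\begin{proof}
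We first count the climbs. Suppose that the robot climbs along a cell $\tau$ at index $a$. Let $A$ be the maximal interval of indices containing $a$ whose rays meet the interior of $\tau$. Between consecutive rays of $A$, the upper boundary of $\tau$ is a path of the skeleton that crosses the slab. By Lemma~\ref{lem:stuck}(a), if the robot is stuck at or above the top of $\tau$ on one of these rays, it lands at or above the top of $\tau$ on the other. So $\tau$ is never climbed again at an index in $A$. Since $o\notin\tau$, the interval $I$ meets at most two such intervals. Thus there are $O(n)$ climbs.

The robot is stuck $O(kN)=O(k^2)$ times and makes $O(k^2)$ lifts. Each test, climb and walk to a landing point has true length $O(1)$, so together they cost $O(k^2)$. With Lemma~\ref{lem:lifts}, this accounts for everything except the travel to records, which uses only visited points.

Consider step~3 in the first pass. The initial records are joined to $o$ by segments that avoid $F$ and each other. So they appear in order along the boundary of the face of $F$ that contains $o$, and a walk of length $O(|F|)$ in $F$ visits them in order. To reach a record, the robot retraces its steps to the last initial record that it used, and follows this walk. This at most doubles the cost of the pass and adds $O(|F|)$.

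In later passes, step~3 needs no such travel. If the robot goes from $b$ to an old index $a$, then the previous pass walked inside the slab from the record of $a$ to a point at or below the record of $b$. Applying Lemma~\ref{lem:stuck}(a) to that walk shows that the record of $a$ is at or below the new landing point.

Finally, in step~1 the other record on the seam is the first point at which the previous pass was stuck. The robot reaches it by retracing that pass back to this point. This at most doubles the total once more.
\end{proof}

\subsection{Cutting Phase}\label{sec:cut}
Let $p\in Z$ be the point that the robot has reached. Let $\hat F$ be the union of $F$ and all points visited in the sweeping phase, and let $K^+$ be the set of points within true distance $2001$ of $K$. The set $\hat F$ is connected and lies in the interior of $K^+$. Since $\lambda'\ge10^7$, the set $K^+$ lies in the copy of $K$ enlarged by a factor of $1.001$ about $o$.

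In this subsection we take $\lambda$ as the unit of stretched length. Then $K^+$ lies inside the circle $\Gamma$ of radius $5$ around $p$. For $i=0,\dots,999$, let $u_i$ be the unit vector at angle $2\pi i/1000$, and let $B_i$ be the open disk of radius $1000$ with centre $p-1000u_i$. For each $i$, the robot starts at $p$, makes an escape walk from the centre of $B_i$ until it reaches the boundary of $K^+$, and returns to $p$.

\begin{lemma}\label{lem:cut}
The cutting phase has length $O(k^2)$. It yields a pair $(K',F')$ that satisfies the invariant, with $p\in F'$, $K'\subseteq K^+$, $\area(K')\le0.91\area(K)$ and $|F'|\le|\hat F|+O(k^2)$.
\end{lemma}
\begin{proof}
The bound on the length follows from Lemma~\ref{lem:escape}. Extend the $i$-th walk to $\Gamma$ along the half-line from $p$ through its endpoint, and call the resulting curve $g_i$. The extension avoids the interior of $K^+$. The whole curve avoids $B_i$, since $B_i$ is convex and has $p$ on its boundary.

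The arc $\Gamma\setminus B_i$ is slightly longer than a half-circle. Represent it by an interval of angles centred at $2\pi i/1000$, and let $\theta_i$ be the angle in this interval at which $g_i$ ends. Indices are cyclic, with $\theta_{1000}=\theta_0+2\pi$. Let $\Gamma_i$ be the closed curve that follows $g_i$, goes along $\Gamma$ from $\theta_i$ to $\theta_{i+1}$, and returns along $g_{i+1}$. Consecutive intervals overlap, so $\Gamma_i$ avoids $B_i\cap B_{i+1}$.

The curves $\Gamma_i$ add up to one turn around $\Gamma$, so some $\Gamma_i$ has non-zero winding number around $t$. Let $W$ be the component of its complement that contains $t$. This component lies inside $\Gamma$. It is disjoint from $B_i\cap B_{i+1}$, because that set is convex, avoids $\Gamma_i$ and reaches outside $\Gamma$. In particular, $t\notin B_j$ for some $j\in\{i,i+1\}$.

A point $z$ lies outside $B_j$ exactly when
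\begin{equation}\label{eq:disk}
\langle z-p,u_j\rangle\ge-|z-p|^2/2000 .
\end{equation}
We claim that $\langle p-o,u_j\rangle\ge-1/100$. This is clear if $p\in D$. Otherwise $p-o$ is a positive multiple of $t-p$, both vectors have length at most $2$, and the claim follows from~\eqref{eq:disk} with $z=t$.

Every point $z$ of $W$ or of the walks $i$ and $i+1$ is within distance $5$ of $p$ and lies outside $B_i$ or outside $B_{i+1}$. Hence
\[
\langle z-o,u_j\rangle\ge-\frac{25}{2000}-5\cdot\frac{2\pi}{1000}-\frac1{100}>-\frac1{10}.
\]
Let $K'$ be the part of $K^+$ with $\langle z-o,u_j\rangle\ge-1/10$. The part of $E$ that is cut off has area at least $\pi/2-1/5$, which exceeds $\area(K)/10$ since $\area(K)\le4\pi$. So $\area(K')\le(1.001^2-0.1)\area(K)\le0.91\area(K)$.

Let $F'$ be the union of the two walks and $\hat F\cap W$. It lies in $K'$. It is connected, because $\hat F$ is connected, contains $p$, and meets $\Gamma_i$ only in the two walks.

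Finally, take a curve in $\Omega$ from $t$ to $s$ and an initial part that lies in $K$ and ends on $F$. Stop this part when it first meets $F$ or one of the two walks. Until then it avoids $\Gamma_i$, so it stays in $W$. It therefore lies in $K'$ and ends on $F'$.
\end{proof}

The next stage uses $(K',F')$. The true area of $K$ starts at $\pi k^2$ and is at least $1$ while $\lambda'\ge10^7$. So there are $O(\log k)$ stages. Each stage extends $K$ by a true distance of at most $2001$, so $K$ stays within true distance $O(k)$ of $t$, and $\lambda=O(k)$ as promised.

\subsection{Strip Phase}
We return to the unstretched plane and suppose that $\lambda'<10^7$. Put $t$ at the origin, with the $x$-axis parallel to the major axis of $E$. Then $K$ lies in the strip $|y|<w$, where $w=4\cdot10^7<k$.

Apply the invariant to the two curves that go from $t$ vertically to $(0,\pm w)$ and then straight to $s$. It shows that $F$ meets the $y$-axis both above and below $t$. As $F$ is connected and $t\notin F$, it contains a simple path $C$ from a point below $t$ to a point above $t$ that otherwise stays on one side of the $y$-axis. By reflection, assume that this is the left side.

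Choose an integer $X=O(k)$ such that $x>-X$ on $K$. Divide the rectangle $R=[-X,0]\times[-w,w]$ into \emph{boxes} of width $1$. By symbolic perturbation, no edge is vertical and no vertex other than $t$ lies on the boundary of a box. A \emph{piece} is a connected component of the skeleton within a box. The pieces that contain a vertex have total length $O(n)$, since each edge contributes to at most two of them. Every other piece is one segment of length $O(1)$.

Let $\rho$ be the path that starts at $t$, always takes the lowest edge that leads to the left, and ends when it next reaches the boundary of $R$. The robot does not know $\rho$. Its aim is to find a point of $\rho$ and follow it back to $t$.

A \emph{probe} from a point $q\in R$ of the skeleton goes to the right, always taking the highest edge, until it is on the top, bottom or right side of $R$. We call $q$ \emph{high} if the probe ends on the top side, or on the right side at or above $t$. Otherwise $q$ is \emph{low}. Probes that meet coincide from then on. So on every vertical line, the high points lie above the low ones.

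\begin{lemma}\label{lem:probe}
A point $q$ strictly to the right of the left end of $\rho$ is high if and only if it lies on or above $\rho$. Any $m$ probes can be carried out, returning to their starting points, with total length $O(mk+n)$.
\end{lemma}
\begin{proof}
A probe that starts on or above $\rho$ cannot get below it, since at a common vertex it takes the highest edge. A probe that starts below $\rho$ never meets it. Otherwise it would enter the first common vertex along an edge below the edge that $\rho$ chose there. This proves the first claim.

The robot abandons a probe when it meets an earlier one, whose answer it already knows. So no part of an edge is used by two probes. The horizontal movement of a probe is at most $X$, and each edge contributes at most $2w$ to the total vertical movement.
\end{proof}

\begin{lemma}\label{lem:strip}
The strip phase reaches $t$ with length $O((|F|+k^2)\log k)$.
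\end{lemma}
\begin{proof}
The robot first explores the union $Y$ of all pieces that meet $C$. A piece without a vertex that meets $C$ is part of $C$, so $Y$ is a connected set of length $|C|+O(n)$.

Each vertical side of a box contains $O(n)$ points of $Y$, and a binary search with probes finds out which of them are high. The robot runs these searches in parallel. It makes $O(\log n)$ tours of $Y$, with at most one probe per side in each tour. It then knows the type of every point of $Y$, because a probe stays in its piece until it reaches the boundary of the box.

Call a piece \emph{mixed} if it has both high and low points, and consider the rightmost box with a mixed piece in $Y$. We claim that this box exists and that $Y$ contains the point where $\rho$ meets its right side.

The path $\rho$ separates the two ends of $C$ in $R$. Follow $C$ from its lower end to its first point $v$ on $\rho$. This point is a vertex in the interior of a box, and the points of $C$ just before it lie below $\rho$. By Lemma~\ref{lem:probe}, the piece of $v$ is mixed. If the chosen box is that of $v$, this piece contains $\rho$ from $v$ to the right side of the box. Otherwise the chosen box lies further right, and $\rho$ crosses it. By Lemma~\ref{lem:probe}, a mixed piece in it meets $\rho$, and hence contains all of $\rho$ in the box. This proves the claim.

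By Lemma~\ref{lem:probe}, the claimed point is the lowest high point of $Y$ on that side, and the robot goes there. It now follows $\rho$ one box at a time. It explores the piece of the next box that contains its position. By binary search, it finds the lowest high point of this piece on the right side of the box, which is again on $\rho$. In the last box, the piece contains $t$.

Altogether the robot makes $O(k\log n)$ probes and $O(\log n)$ tours of $Y$ and of each piece that it explores along $\rho$. The total length is $O((|F|+n+k^2)\log n)$.
\end{proof}

\subsection{Global Routing Strategy}\label{sec:global}
We now combine the phases and remove the two guesses.

\begin{lemma}\label{lem:trial}
A trial fails only if $d>L$. There is an absolute constant $c$ such that a trial with $n\le k^2$ has length at most $c\,kL\log^3k$.
\end{lemma}
\begin{proof}
Only a sweeping phase can fail, so the first claim is Lemma~\ref{lem:progress}. By Lemmas~\ref{lem:sweep} and~\ref{lem:cut}, each of the $O(\log k)$ stages adds $O(k^2\log k)$ to $|F|$. Hence $|F|=O(k^2\log^2k)$ at all times. Each stage with a sweeping phase therefore costs $O(k^2\log^2k)$, and the strip phase costs $O(k^2\log^3k)$. The unit of length was $L/k$, which gives the bound.
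\end{proof}

\begin{theorem}\label{thm:tri}
There is a deterministic 1-local $O(n)$-memory routing algorithm that is $O(\sqrt n\log^3n)$-competitive on every triangulation of $n$ points.
\end{theorem}
\begin{proof}
Start with $L=|st|$ and $k=10^8$, and run trials. If a trial is about to exceed length $c\,kL\log^3k$, abort it, retrace it to $s$, and double $k$. If it fails, retrace it to $s$ and double $L$. By Lemma~\ref{lem:trial}, we always have $k=O(\sqrt n)$ and $L\le2d$, so some trial reaches $t$. The bound $c\,kL\log^3k$ at least doubles from one trial to the next. The total length is therefore $O(d\sqrt n\log^3n)$. As explained in Section~\ref{sec:prelim}, a message with $O(n)$ words can imitate the robot.
\end{proof}

\section{Routing on the Visibility Graph}
To carry this result over to $\Vis(P,S)$, we show that each vertex can recognize its edges in the constrained Delaunay triangulation. We then use the same fact for routing with constant memory.

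\subsection{Using the Constrained Delaunay Triangulation}
Call an edge at $u$ \emph{fixed} if it is a constraint or an edge of the convex hull. Fixed edges belong to the constrained Delaunay triangulation. The vertex $u$ can recognize them, since its hull edges are the consecutive visibility edges that enclose an angle greater than $\pi$.

\begin{lemma}\label{lem:cdt}
Let $ux$ be an edge of $\Vis(P,S)$ that is not fixed. It is missing from the constrained Delaunay triangulation if and only if $u$ has neighbours $y,z$ in $\Vis(P,S)$ with the following properties: the interior of the convex angle $yuz$ contains $x$ and no fixed edge at $u$, and $x$ lies outside the circle through $u$, $y$ and $z$.
\end{lemma}
\begin{proof}
If $ux$ is missing, it passes through the interior of a triangle $uyz$ of the triangulation. Then $x$ is visible from that interior, so it lies outside the circumcircle, and $y,z$ are as required.

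Conversely, suppose that $ux$ is present and that such $y,z$ exist. Let $uv_0v_1,\dots,uv_{r-1}v_r$ be the consecutive triangles that overlap the angle $yuz$. Invert the plane about $u$, writing $v^*$ for the image of $v$. The circumcircle of $uv_iv_{i+1}$ becomes the line $v_i^*v_{i+1}^*$, and its exterior goes to the side that contains $u$. Let $Q$ be the union of the triangles $uv_i^*v_{i+1}^*$, intersected with the angle $yuz$. By the argument of the first paragraph, $Q$ contains $y^*$ and $z^*$.

For $0<i<r$, the edge $uv_i$ is not a constraint, so $v_{i+1}$ is visible from the interior of $uv_{i-1}v_i$. Hence $v_{i+1}^*$ lies on the same side of the line $v_{i-1}^*v_i^*$ as $u$. It follows that $Q$ is convex. The point $x^*$ is one of the $v_i^*$, so it is on the boundary of $Q$. But $x$ is outside the circle through $u,y,z$, which puts $x^*$ in the interior of the triangle $uy^*z^*\subseteq Q$. This is a contradiction.
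\end{proof}

\begin{theorem}\label{thm:vis}
There is a deterministic 1-local $O(n)$-memory routing algorithm for the visibility graph that is $O(\sqrt n\log^3n)$-competitive.
\end{theorem}
\begin{proof}
The condition in Lemma~\ref{lem:cdt} involves only the neighbours of $u$ and the constraints at $u$. So we can run the algorithm of Theorem~\ref{thm:tri} on the constrained Delaunay triangulation. By Lemma~\ref{lem:spanner}, the ratio grows by a factor of at most $2.42$.
\end{proof}

\subsection{Routing with Constant Memory}
With constant memory we follow the triangles crossed by the segment $st$, as in~\cite{KSU,Tri}. A simple choice of endpoints bounds both the number of steps and the length.

\begin{theorem}\label{thm:const}
There is a deterministic 1-local $O(1)$-memory routing algorithm for the visibility graph that takes at most $3n$ steps and is $15n$-competitive.
\end{theorem}
\begin{proof}
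Let $e_1,\dots,e_r$ be the edges of the constrained Delaunay triangulation that properly cross $st$, in order, and let $v_i$ be an endpoint of $e_i$ that is closest to $t$. The message visits $s,v_1,\dots,v_r,t$, skipping immediate repetitions. Consecutive vertices in this list are corners of a common triangle, so this takes at most $r+1\le3n$ steps. The message stores $s$ and the current edge $e_i$. By Lemma~\ref{lem:cdt}, the vertex $v_i$ knows both triangles at $e_i$, so it can determine $e_{i+1}$. Likewise, $s$ can determine $e_1$.

Let $d$ be the distance from $s$ to $t$ in the triangulation. A shortest path stays in the disk of radius $d$ around $t$. If both endpoints of some $e_i$ were outside this disk, then $e_i$ would separate $s$ from $t$ within the disk, and the path would have to cross it. So every $v_i$ lies in the disk, and every step has length at most $2d$. The total length is at most $6nd$, and Lemma~\ref{lem:spanner} gives the ratio $6\cdot2.42\,n\le15n$.
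\end{proof}

\section{Conclusion}
We showed that the best deterministic 1-local competitive ratio on visibility graphs and on triangulations is $O(\sqrt n\log^3n)$. Together with the $\Omega(\sqrt n)$ lower bounds of~\cite{Vis,Convex}, this settles the exponent.

The exact question of~\cite{Vis}, whether $O(\sqrt n)$ is attainable, remains open. We lose one logarithmic factor in the number of stages and two in the lifts, and we do not know whether any of them is necessary. It also remains open whether a sublinear ratio is possible with $O(1)$ memory, and whether randomization can beat $\sqrt n$.

\end{document}
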